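\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\im}{\mathrm{Imm}}
\newcommand{\Sin}{\Sigma_{\mathrm{in}}}
\newcommand{\lf}{\operatorname{left}}
\newcommand{\rg}{\operatorname{right}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{The Optimal Rate of Tree Codes with Immediacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tree code has \emph{immediacy} if its distance guarantee holds on windows of prescribed lengths starting at every position where two messages differ. Cohen, Schulman and Srivastava (CCC 2026) proved that immediacy forces the rate to vanish. For instance, if all window lengths are prescribed, their bound on the rate at depth $n$ and distance $\delta$ is $O(\log(4/\delta)/(\delta\log n))$.

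We determine the optimal rate of binary tree codes up to an absolute constant factor, for every immediacy function, every distance and every depth. For large input alphabets we also find the leading constant, whenever the immediacy function grows subexponentially or superexponentially. With all window lengths prescribed, the optimal inverse rate is $\log_{1/\delta}n+O_\delta(1)$. With doubly exponential lengths it is $(\log_2\log_2 n)/(1-\delta)+O_\delta(1)$. In both regimes it is asymptotically optimal to encode the message symbols separately, and we show that this can fail for exponential growth. Finally, we give the exact form of the rate bound for laminar immediacy codes, and close a $\log\log n$ gap concerning the tree code of Gelles, Haeupler, Kol, Ron-Zewi and Wigderson.
\end{abstract}

\section{Introduction}

A block code protects a message that is known in full before transmission begins. In an interactive protocol, the sender must commit to each code symbol before seeing the rest of the message. Schulman's tree codes \cite{Sch93,Sch96} supply a notion of distance suited to this setting.

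\begin{definition}[Tree codes]
A code $C:\Sin^n\to\Sigma^n$ is \emph{online} if $C(x)_t$ depends only on $x_1,\dots,x_t$. An online code is a \emph{tree code of depth $n$ and distance $\delta$} if, whenever $x$ and $y$ first differ at position $s$, their encodings differ on at least a $\delta$ fraction of each interval $[s,t]$ with $s\le t\le n$. The \emph{rate} of $C$ is $\rho=\lg|\Sin|/\lg|\Sigma|$, and its \emph{overhead} is $R=1/\rho$. The code is \emph{binary} if $\Sin=\bits$.
\end{definition}

Tree codes of constant rate exist for every constant $\delta<1$. For three decades, however, the explicit constructions with constant distance had rate about $1/\log n$ \cite{EKS94} or $1/\log\log n$ \cite{CHS18,BCY22}. Cohen, Schulman and Srivastava \cite{CSS26} traced these losses to an additional property of the constructions, which they named immediacy. Explicit tree codes of constant rate and distance have since been given by Dittmer and Ostrovsky \cite{DO26} and by Wang \cite{Wang26}. Immediacy remains useful in itself, because it lets a receiver decode a recent symbol after the earlier transmission has been lost. This paper determines what it costs.

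\subsection{Immediacy}

Let $\im$ be an increasing function from the positive integers to themselves. We call its values \emph{window lengths}. Following \cite{CSS26}, a tree code of distance $\delta$ has \emph{immediacy function} $\im$ if, for every window length $T$,
\begin{equation}\label{eq:imm}
x_s\ne y_s \text{ and } s+T\le n
\quad\Longrightarrow\quad
\Delta\bigl(C(x)_{[s,s+T)},\,C(y)_{[s,s+T)}\bigr)\ge\delta T,
\end{equation}
where $\Delta$ is the Hamming distance. The main result of \cite{CSS26} is that
\begin{equation}\label{eq:css}
R\ \ge\ \frac{\delta}{4t(\delta)}\,\im^{-1}(n/2),
\end{equation}
under growth and divisibility conditions on $\im$ and $n$ that involve an integer $t(\delta)\ge1$. We remove these conditions and replace \eqref{eq:css} by a bound that is always of the right order.

The answer is a quantity $N=N(\im,\delta,n)$, computed as follows. Start with $p=0$. As long as some window length $T<n$ satisfies $\delta T>p$, take the least such $T$ and increase $p$ by $\floor{(1-\delta)T}+1$. Then $N$ is the number of steps taken.

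\begin{theorem}[Main result: the optimal trade-off]\label{thm:order}
For every immediacy function, every $\delta\in(0,1)$ and every $n$, the least overhead of a binary tree code of depth $n$ and distance $\delta$ with that immediacy function is
\[
\Theta\Bigl(N+\min\Bigl\{n,\frac1{1-\delta}\Bigr\}\Bigr),
\]
where the implied constants are absolute. If $\delta\le1/2$ then $N'\le N\le2N'$, where $N'$ is the largest number of window lengths $U_1,U_2,\ldots<n$ with $U_j<\delta U_{j+1}$ for all $j$.
\end{theorem}

Thus, for $\delta\le1/2$, window lengths within a factor $1/\delta$ of each other can be paid for together, and each such group costs a constant that does not shrink with $\delta$. For example, if $\im(j)=2^j$, then constant rate is possible exactly when $\delta\le n^{-\Omega(1)}$. The bound \eqref{eq:css} left room for $\delta$ of order $\log\log n/\log n$.

\paragraph*{Leading constants}
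Fix $\delta\in(0,1)$ and $\im$. Let $R^*(n)$ be the infimum of the overheads of depth-$n$ tree codes with distance $\delta$ and immediacy function $\im$, over all input alphabets. Let $J(n)$ be the number of window lengths below $n$. In the next two theorems, error terms may depend on $\delta$ and $\im$.

\begin{theorem}[Main result: sharp constants]\label{thm:sharp}\leavevmode
\begin{enumerate}
\item[(a)] If $\im(j+1)/\im(j)\to1$, then $R^*(n)=(1+o(1))\log_{1/\delta}n$. For $\im(j)=j$,
\[R^*(n)=\log_{1/\delta}n+O(1).\]
\item[(b)] If $\im(j+1)/\im(j)\to\infty$, then $R^*(n)=(1+o(1))J(n)/(1-\delta)$. For $\im(j)=2^{2^j}$,
\[R^*(n)=\frac{\lg\lg n}{1-\delta}+O(1).\]
\item[(c)] If $\im(j)=\beta^j$ for an integer $\beta\ge2$, and $\gamma=1+\beta(1-\delta)/\delta$, then
\[\log_\gamma n-O(1)\le R^*(n)\le\log_{1/\delta}n+O(1).\]
\end{enumerate}
In (a) and (b), for every $\epsilon>0$, overhead $(1+\epsilon)R^*(n)$ is achieved for all large $n$ with an input alphabet that depends only on $\delta$ and $\epsilon$.
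\end{theorem}

The lower bounds hold for every input alphabet, including the binary one. The two leading constants in (c) have ratio tending to $1$ as $\delta\to0$. Table~\ref{tab} compares these results with \cite{CSS26}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{2}
\begin{tabular}{cccc}
\toprule
$\im(j)$ & Lower bound of \cite{CSS26} & New lower bound & Construction\\
\midrule
$j$ & $\dfrac{\delta\lg n}{4\lg(4/\delta)}$ & $\dfrac{\lg n}{\lg(1/\delta)}$ & $\dfrac{\lg n}{\lg(1/\delta)}$\\
$2^j$ & $\dfrac{\delta\lg n}{4\lg(4/\delta)}$ & $\dfrac{\lg n}{\lg(2/\delta-1)}$ & $\dfrac{\lg n}{\lg(1/\delta)}$\\
$2^{2^j}$ & $\dfrac{\delta\lg\lg n}{4\ceil{\lg\lg(8/\delta)}}$ & $\dfrac{\lg\lg n}{1-\delta}$ & $\dfrac{\lg\lg n}{1-\delta}$\\
\bottomrule
\end{tabular}
\caption{Bounds on $R^*(n)$, up to additive terms depending only on $\delta$.}\label{tab}
\end{table}

The upper bounds on $R^*(n)$ are obtained by encoding each message symbol on its own and spreading the result over later positions. Such codes have overhead at least $N$ (Section~\ref{sec:results}). It is natural to guess that they are asymptotically optimal for every immediacy function. This is false.

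\begin{theorem}[Joint encoding helps for exponential immediacy]\label{thm:joint}
For every $\epsilon>0$ there are an integer $\beta\ge2$ and a $\delta\in(0,1)$ such that, for $\im(j)=\beta^j$, we have $N\ge J(n)$ and $R^*(n)\le(5/6+\epsilon)J(n)+O(1)$.
\end{theorem}

We do not determine the leading constant for exponential immediacy. We also do not know whether binary codes can attain the constants in Theorem~\ref{thm:sharp}(a) and (b).

\paragraph*{Weaker immediacy properties}
The bound \eqref{eq:css} is deduced in \cite{CSS26} from the inequality $R\ge\alpha\ell$ for \emph{$(\alpha,\ell)$-immediacy codes}. We show that the best possible inequality for that class is $R\ge\alpha\ell+\alpha^2/(1-\alpha)$ (Theorem~\ref{thm:laminar}). Hence most of the loss in \eqref{eq:css} comes from the reduction to that class. It is also shown in \cite{CSS26} that the distance of the tree code of Gelles et al.\ \cite{GHKRW16} is within a factor $O(\log\log n)$ of the best allowed by its form of immediacy. We reduce this factor to a constant (Theorem~\ref{thm:ghk}).

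\subsection{Related work}

\paragraph*{Streaming codes}
Leong and Ho \cite{LH12} studied erasure codes for streams with a single decoding deadline. For a bounded number of erasures per window, they showed that encoding messages separately (\emph{intrasession coding}) is asymptotically optimal, using periodic erasure patterns for the converse. This accounts for the cost $1/(1-\delta)$ of one window length. We use both ideas. The new issue here is how the costs of many window lengths combine. Entropy bounds for several erasure thresholds also appear in priority encoding transmission \cite{ABELS96}, where different thresholds protect different parts of the message. The allocation of bandwidth behind Theorem~\ref{thm:sharp}(a) resembles harmonic broadcasting \cite{JT97,ES02}.

\paragraph*{Ingredients of the constructions}
Our binary construction combines the dyadic tiling of \cite{EKS94} with the distance amplification of Alon, Bruck, Naor, Naor and Roth \cite{ABNNR92}. The proof of Theorem~\ref{thm:joint} adds one coded stream on top of another. We take this idea from the piggybacking codes of Rashmi, Shah and Ramchandran \cite{RSR13}.

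\subsection{Technical overview and organization of the paper}

Condition \eqref{eq:imm} says that $x_s$ can be recovered from its window after fewer than $\delta T$ erasures. The procedure defining $N$ finds $N$ disjoint intervals after $s$, each of which determines $x_s$. This suggests that $R\ge N$. However, one code symbol can serve many message symbols at once, and Theorem~\ref{thm:joint} shows that the inequality can fail.

As in \cite{CSS26}, we study the entropy of the encoding of a random message. Their argument follows one laminar family of sets, whereas ours averages over all positions of a sliding window. We measure the entropy of the code symbols at a set $S$ of offsets from $s$, given the message after $s$. If these symbols determine the message symbol at $s$, then moving $S$ one step to the right lowers the average entropy by one message symbol. We add up these drops over a weighted family of intervals. The single-symbol terms telescope, and the remaining terms have the right sign provided that the weights are nonincreasing.

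This gives a lower bound from any nonincreasing weight that puts \emph{at most} $1$ on each decoding interval. A code is obtained from any nonincreasing weight that puts \emph{at least} $1$ on each decoding interval. Most of our results follow by comparing the two.

Section~\ref{sec:profiles} states these bounds for general distance requirements. Section~\ref{sec:lower} proves the rate upper bounds, and Section~\ref{sec:constr} gives the constructions. Theorems~\ref{thm:order}, \ref{thm:sharp} and~\ref{thm:joint} are proved in Section~\ref{sec:functions}. Section~\ref{sec:weaker} treats the weaker immediacy properties.

\section{Preliminaries}

\paragraph*{Notation}
We write $[n]=\{1,\dots,n\}$, $\lg=\log_2$ and $z_+=\max\{z,0\}$. Intervals of positions consist of integers. Throughout, $k=\lg|\Sin|\ge1$. For a function $w$ on integers, $w(S)$ is its sum over $S$ and $|w|$ is its total sum. We describe online codes for infinite messages and then truncate them. To \emph{juxtapose} codes is to output the tuple of their symbols at each position. This adds their overheads and preserves each of their distance guarantees.

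\subsection{Information theory}
We use the chain rule and the nonnegativity of the conditional mutual information $I(A:B\mid Z)$. They imply that $S\mapsto H(Y_S\mid Z)$ is monotone and submodular. They also imply a conditional form of the data processing lemma used in \cite{CSS26}: if $V$ is determined by $(A,Z)$ and also by $(B,Z)$, then
\begin{equation}\label{eq:common}
I(A:B\mid Z)\ge I(V:B\mid Z)=H(V\mid Z).
\end{equation}
Shearer's inequality \cite{CGFS86} states that if every element of $S$ lies in at least $a$ of the sets $S_c\subseteq S$, then $\sum_cH(Y_{S_c}\mid Z)\ge aH(Y_S\mid Z)$.

\subsection{Standard codes}

\begin{lemma}[Schulman \cite{Sch96}]\label{lem:tree}
For every $\delta\in(0,1)$, $n$ and $k$, there is a tree code of depth $n$ and distance $\delta$ with input alphabet $\bits^k$ and overhead $O(\min\{n,1/(1-\delta)\})$.
\end{lemma}
\begin{proof}
By running $k$ copies in parallel, we may assume $k=1$. Sending the whole history gives overhead $n$. For the other bound, put $C(x)_t=\sum_{s\le t}x_sg_{t-s}$, with independent uniform $g_i\in\mathbb F_2^r$ and $r=\ceil{3/(1-\delta)}$. By linearity and shift invariance, it suffices to consider messages with $x_1=1$, and the encoding of each such message is uniform. The probability that some such message of length $\ell$ has an encoding of weight below $\delta\ell$ is at most $2^{\ell-1}2^\ell2^{-r(1-\delta)\ell}\le2^{-\ell-1}$. These probabilities sum to at most $1/2$.
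\end{proof}

\begin{lemma}[Weighted Gilbert--Varshamov bound]\label{lem:gv}
For integers $K,m\ge1$ and $r_0,\dots,r_{m-1}\ge0$, there is a map $\bits^K\to\prod_t\bits^{r_t}$ such that the coordinates on which the images of two distinct messages agree have total length less than $K+m$.
\end{lemma}
\begin{proof}
Choose the $2^K$ images greedily. Each image already chosen excludes at most a fraction $2^m2^{-K-m}=2^{-K}$ of the space.
\end{proof}

\begin{lemma}[Distance amplification \cite{ABNNR92}]\label{lem:abnnr}
For $m\ge1$ and $0<\eta\le1$, there is a code $\bits^m\to(\bits^{O(1/\eta)})^m$, computable in time polynomial in $m$ and $1/\eta$, in which the encodings of distinct messages agree in at most $\eta m$ positions.
\end{lemma}
\begin{proof}
Take a polynomial-time code $\bits^m\to(\bits^{O(1)})^m$ of relative distance $1/2$ \cite[Lemma 3.2 of the ECCC version]{CHS18}. Let $g=\ceil{8/\eta}$. By \cite{Coh16}, one can construct in polynomial time a $g$-regular bipartite multigraph with $m$ vertices on each side and second singular value at most $2\sqrt g$. Write the codeword on the left side, and let each right vertex list the symbols of its neighbors. For two distinct messages, let $A$ be the set of left vertices that differ and $Z$ the set of right vertices that agree. No edge joins $A$ to $Z$, so the expander mixing lemma gives $g|A||Z|/m\le2\sqrt{g|A||Z|}$. Since $|A|\ge m/2$, we get $|Z|\le8m/g\le\eta m$.
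\end{proof}

\section{Immediacy profiles}\label{sec:profiles}

Our arguments allow each window length to have its own distance requirement.

\begin{definition}[Immediacy profiles]
A \emph{profile} is a nonzero function $d:[L]\to\mathbb Z$ with $0\le d(T)\le T$. For $n>L$, a code $C:\Sin^n\to\Sigma^n$ \emph{has profile $d$} if, whenever $x_s\ne y_s$, $T\in[L]$ and $s+T\le n$, the words $C(x)$ and $C(y)$ differ in at least $d(T)$ positions of $[s,s+T)$.
\end{definition}

The code is not required to be online. Put $D=\max_Td(T)$, and for $0\le p<D$ define
\[
b(p)=\min\{T-d(T)+1:d(T)>p\},\qquad \phi(p)=p+b(p),\qquad I_p=[p,\phi(p)).
\]
Let $T_p$ be the least $T$ attaining this minimum. The function $b$ is positive and nondecreasing, and $\phi(p)\le T_p\le L$. Since $I_p$ omits only $d(T_p)-1$ elements of $[0,T_p)$, the symbols $C(x)_{s+I_p}$ determine $x_s$ whenever $s+T_p\le n$. We call the $I_p$ \emph{decoding intervals}.

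In the other direction, $\phi(d(T)-1)\le T$ whenever $d(T)\ge1$. So a code has profile $d$ provided that, for all $p<D$ and $s+\phi(p)\le n$,
\begin{equation}\label{eq:suffices}
x_s\ne y_s\quad\Longrightarrow\quad C(x),C(y)\text{ differ in more than $p$ positions of }[s,s+\phi(p)).
\end{equation}

Let $p_0=0$, and put $b_i=b(p_i)$ and $p_{i+1}=\phi(p_i)$ as long as $p_i<D$. Define $N=N(d)$ by $p_{N-1}<D\le p_N$.

An immediacy function with distance $\delta$ corresponds to $L=n-1$, with $d(T)=\ceil{\delta T}$ on window lengths and $d(T)=0$ elsewhere. In that case $T_p$ is the least window length with $\delta T_p>p$, and $b(p)=\floor{(1-\delta)T_p}+1$. So $N(d)$ is the quantity defined in the introduction.

\subsection{Rate bounds for immediacy profiles}\label{sec:results}

\begin{definition}[Packings and covers]
Let $w:[0,L)\to\mathbb R_{\ge0}$ be \emph{nonincreasing}. It is a \emph{cover} if $w(I_p)\ge1$ for all $p<D$. It is a \emph{packing} if $w(I_p)\le1$ for all $p<D$ and $w$ vanishes outside $[0,D)$.
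\end{definition}

The following is our main technical result.

\begin{theorem}[Packing bound]\label{thm:packing}
If a code of length $n$ has profile $d$ and $\omega$ is a packing, then
\[
R\ \ge\ \sum_{p<D}\omega_p\Bigl(1-\frac{T_p}{n}\Bigr)\ \ge\ \Bigl(1-\frac Ln\Bigr)|\omega|.
\]
\end{theorem}

\begin{proposition}[Codes from covers]\label{prop:cover}
For every cover $w$ and every $k$, there is an online code with profile $d$, input alphabet $\bits^k$, and overhead at most $(1+L/k)|w|+L/k$.
\end{proposition}

\begin{proposition}[Explicit binary codes]\label{prop:binary}
For every profile $d$, there is a binary online code with profile $d$ and overhead $O(N)$. It is computable in polynomial time given $d$.
\end{proposition}

The intervals $I_{p_0},\dots,I_{p_{N-1}}$ are disjoint, so every cover satisfies $|w|\ge N$. The next corollary shows that packings and covers are never far apart.

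\begin{corollary}\label{cor:two}
Let $R^*(d,n)$ be the infimum of the overheads of online codes of length $n$ with profile $d$, over all input alphabets. Then
\[(1-L/n)\,N/2\le R^*(d,n)\le2N.\]
If $\phi(p+1)-\phi(p)$ is nondecreasing in $p$, then $(1-L/n)(N-1)\le R^*(d,n)\le N+1$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:packing} and Proposition~\ref{prop:cover}, it suffices to exhibit packings and covers.

For each $i\le N-2$, spread weight $1/2$ uniformly over $[p_i,p_{i+1})$. Then add $1/2$ at $0$. The result is nonincreasing, because the $b_i$ are nondecreasing, and its total is $N/2$. The interval $I_0$ has weight at most $1$. Every other $I_p$ omits $0$ and meets at most two of the weighted intervals, since $p<p_{i+1}<D$ implies $\phi(p)\le p_{i+2}$. So this is a packing.

For a cover, put $w_t=1/b_i$, where $i<N$ is least with $t<p_i+2b_i$. Put $w_t=0$ if there is no such $i$. Then $w$ is nonincreasing. The index $i$ is used only for $t\in[p_i,p_i+2b_i)$, so $|w|\le2N$. If $p\in[p_i,p_{i+1})$, then $I_p$ contains $[p,p+b_i)$, on which $w\ge1/b_i$. So $w$ is a cover.

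For the last assertion, put $w_t=1/b_0$ on $I_0$ and define recursively
\[
w_t=\frac{w_p}{\phi(p+1)-\phi(p)}\qquad\text{for }\phi(p)\le t<\phi(p+1),\quad 0\le p\le D-2.
\]
Put $w_t=0$ for $t\ge\phi(D-1)$. The denominators are nondecreasing and at least $1$, so $w$ is nonincreasing by induction. Also $w(I_{p+1})=w(I_p)$, so every $I_p$ has weight exactly $1$. Hence $w([0,p_i))=i$ for $i\le N$, and so $N-1\le w([0,D-1))\le N$. Thus $w$ is a cover of total $w([0,D-1))+1\le N+1$, and its restriction to $[0,D)$ is a packing of total at least $N-1$.
\end{proof}

For example, $d(T)=\lceil\sqrt T\,\rceil$ gives $\phi(p)=p^2+1$, and $d(T)=\ceil{\lg T}$ gives $\phi(p)=2^p+1$. As $n\to\infty$, the optimal overheads for these profiles are $\lg\lg L+O(1)$ and $\lg^*L+O(1)$.

\section{Rate upper bounds}\label{sec:lower}

Fix a code $C$ of length $n$ with profile $d$ and overhead $R$.

\subsection{A shift inequality}

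Let $X$ be uniform on $\Sin^n$ and let $Y=C(X)$. For $t\notin[n]$, let $X_t$ and $Y_t$ be constants. For a finite set $S\subseteq\mathbb Z$, define
\[
F(S)=\frac1{nk}\sum_{s\in\mathbb Z}H(Y_{s+S}\mid X_{>s}).
\]
Only finitely many terms are nonzero. The function $F$ is monotone and submodular, and it satisfies Shearer's inequality, because each term has these properties. Moreover, $F(\emptyset)=0$ and $F(\{t\})\le R$ for every $t$.

\begin{lemma}[Shift inequality]\label{lem:shift}
For every finite $S$ we have $F(S)\ge F(S+1)$. If $|S\cap[0,T)|>T-d(T)$ for some $T\in[L]$, then
\[F(S)-F(S+1)\ge1-T/n.\]
\end{lemma}
\begin{proof}
Reindexing gives $nkF(S+1)=\sum_sH(Y_{s+S}\mid X_{\ge s})$. Therefore
\[
F(S)-F(S+1)=\frac1{nk}\sum_sI(X_s:Y_{s+S}\mid X_{>s}),
\]
and every term is nonnegative. Under the additional hypothesis, $Y_{s+S}$ determines $X_s$ for $1\le s\le n-T$. Each of these $n-T$ terms equals $H(X_s\mid X_{>s})=k$.
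\end{proof}

\subsection{Proof of the packing bound}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Put $W_t=\omega([0,t))$ for $0\le t\le L$, and $W=W_L$. For real $\theta\ge0$, let
\[\tau(\theta)=\max\{t\in[0,L]:W_t\le\theta\}.\]
For $t<L$, we have $\tau(\theta)=t$ exactly when $W_t\le\theta<W_{t+1}$. This range of $\theta$ has length $\omega_t$.

Let $0\le\theta<W$, and write $p=\tau(\theta)$ and $q=\tau(\theta+1)$. Then $\omega_p>0$, so $p<D$. The packing condition gives $W_{\phi(p)}\le W_p+1\le\theta+1$. Hence $q\ge\phi(p)$, and $[p,q)$ contains $I_p$. By Lemma~\ref{lem:shift},
\[
1-T_p/n\ \le\ F([p,q))-F((p,q])\ =\ A(\theta)-B(\theta),
\]
where
\[
A(\theta)=F([p,q))-F((p,q)),\qquad B(\theta)=F((p,q])-F((p,q)).
\]
Integrating over $\theta$ and using $B(\theta)\ge0$, we obtain
\begin{equation}\label{eq:integral}
\sum_{p<D}\omega_p(1-T_p/n)\ \le\ \int_0^WA(\theta)\,d\theta-\int_0^{(W-1)_+}B(\theta)\,d\theta.
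\end{equation}

For integers $u<v$, define
\[\nu(u,v)=F([u,v))+F((u,v])-F([u,v])-F((u,v)).\]
This is nonnegative by submodularity. Telescoping gives
\begin{equation}\label{eq:expand}
A(\theta)=F(\{p\})-\sum_{p<v<q}\nu(p,v),\qquad
B(\theta)=F(\{q\})-\sum_{p<u<q}\nu(u,q).
\end{equation}
Substitute \eqref{eq:expand} into \eqref{eq:integral}. The singleton terms contribute
\[
\int_0^WF(\{\tau(\theta)\})\,d\theta-\int_0^{(W-1)_+}F(\{\tau(\theta+1)\})\,d\theta
=\int_0^{\min\{1,W\}}F(\{\tau(\theta)\})\,d\theta\ \le\ R.
\]

It remains to show that every $\nu(u,v)$ has a nonpositive coefficient. Only pairs with $0\le u<v<L$ occur. Fix such a pair, and let $z=1+W_u-W_v$.

The term $-\nu(u,v)$ appears in $A(\theta)$ exactly when $p=u$ and $q>v$. This means $W_u\le\theta<W_{u+1}$ and $\theta\ge W_{v+1}-1$. The set of such $\theta$ has measure
\[m_A=\bigl(\min\{\omega_u,\ z+\omega_u-\omega_v\}\bigr)_+.\]
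The same term appears in $B(\theta)$ only when $q=v$ and $p<u$. This means $W_v-1\le\theta<W_{v+1}-1$ and $\theta<W_u$. The set of such $\theta$ has measure at most
\[m_B=\bigl(\min\{\omega_v,\ z\}\bigr)_+.\]
Since $\omega_u\ge\omega_v$, we have $m_A\ge m_B$. The coefficient of $\nu(u,v)$ is therefore at most $m_B-m_A\le0$, and the right side of \eqref{eq:integral} is at most $R$. The second inequality of the theorem follows from $T_p\le L$.
\end{proof}

\subsection{Well-separated window lengths}

For widely separated window lengths, we obtain the sharp constant by applying the shift inequality to periodic sets. Define $\Psi(M)=F([0,M))/M$, so that $0\le\Psi(M)\le R$. The next lemma charges the cost of a window length $T$ to the decrease of $\Psi$ near scale $T$.

\begin{lemma}\label{lem:periodic}
Let $T\in[L]$ and let $M,K$ be positive integers. Put $P=\floor{T/M}-1$ and $a=\ceil{(T-d(T)+1)/M}$. If $a\le P\le K$, then
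\[
\Psi(M)-\Psi(KM)\ \ge\ \frac Pa\Bigl(1-\frac PK\Bigr)\Bigl(1-\frac Tn\Bigr).
\]
\end{lemma}
\begin{proof}
For a residue $c$ modulo $P$ and $0\le r\le K$, let $S_{c,r}$ be the union of the intervals $[iM,(i+1)M)$ with $0\le i<r$ and $(i+c)\bmod P<a$. Let $G_r=\sum_cF(S_{c,r})$, so that $G_0=0$.

The set $S_{c,r+1}$ consists of $S_{c+1,r}+M$, together with $[0,M)$ for exactly $a$ values of $c$. By subadditivity,
\[G_{r+1}\le aM\Psi(M)+\sum_cF(S_{c,r}+M).\]
Lemma~\ref{lem:shift} always gives $F(S_{c,r}+M)\le F(S_{c,r})$. If $r\ge P$ and $0\le j<M$, then $S_{c,r}+j$ has at least $aM>T-d(T)$ elements in $[0,(P+1)M)\subseteq[0,T)$. So for $r\ge P$, applying the lemma $M$ times gives
\[F(S_{c,r}+M)\le F(S_{c,r})-M(1-T/n).\]
Summing over $r<K$ yields
\[G_K\le aKM\Psi(M)-(K-P)PM(1-T/n).\]
Every element of $[0,KM)$ lies in exactly $a$ of the sets $S_{c,K}$. Shearer's inequality therefore gives $G_K\ge aKM\Psi(KM)$. Combine the two bounds and divide by $aKM$.
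\end{proof}

\section{Constructions}\label{sec:constr}

\subsection{Encoding symbols separately}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Apply Lemma~\ref{lem:gv} with $K=k$, $m=L$ and $r_t=\ceil{(k+L)w_t}$. Encode each $x_s$ with the resulting map, and send coordinate $t$ at position $s+t$. Each position carries at most $\sum_tr_t\le(k+L)|w|+L$ bits.

Suppose that $x_s\ne y_s$, but their encodings differ in at most $p$ of the coordinates $t<\phi(p)$. Since $r_t$ is nonincreasing, the agreeing coordinates have total length at least $\sum_{t\in I_p}r_t\ge k+L$. This contradicts Lemma~\ref{lem:gv}, so \eqref{eq:suffices} holds.
\end{proof}

To use an input alphabet whose size does not depend on $n$, we encode short blocks in place of single symbols.

\begin{lemma}\label{lem:blocks}
Let $Q\ge1$ be an integer. Let $f$ be a positive nonincreasing function on the real interval $[0,Q]$ such that $\int_{\delta z}^zf\ge1$ for all real $z$ with $1\le z\le Q$. Put $\Lambda=\int_0^Qf$. For every $\epsilon>0$ there are integers $k$ and $A_0$ with the following property. For every integer $A\ge A_0$, some online code with input alphabet $\bits^k$ and overhead at most $(1+\epsilon)\Lambda$ satisfies \eqref{eq:imm} for all $T\in[A,QA]$.
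\end{lemma}
\begin{proof}
Take a small $\eta>0$, so that $\sigma=1-2\eta f(0)>0$. Let $A_0=\ceil{1/\eta}$ and $B=\floor{\eta A}\ge\eta A/2$. Apply Lemma~\ref{lem:gv} with
\[K=kB,\qquad m=QA,\qquad r_t=\ceil{\frac{(K+m)f(t/A)}{\sigma A}}.\]
Cut the message into blocks of length $B$ and encode each block. Send coordinate $t$ of its encoding $t$ steps after the last position of the block.

Suppose $x_s\ne y_s$ and $T\in[A,QA]$. The window $[s,s+T)$ carries all coordinates $t<T-B$ for the block containing $s$. If fewer than $\delta T$ of them differ, then the agreeing coordinates have total length at least
\[
\sum_{t=\ceil{\delta T}}^{T-B-1}r_t
\ \ge\ \frac{K+m}{\sigma}\Bigl(\int_{\delta T/A}^{T/A}f-\frac{B+1}{A}f(0)\Bigr)\ \ge\ K+m.
\]
This contradicts Lemma~\ref{lem:gv}, so \eqref{eq:imm} holds.

The indices $t$ sent at a given position lie in one residue class modulo $B$. There are at most $2Q/\eta+1$ of them, and $(B/A)\sum_tf(t/A)\le\Lambda+\eta f(0)$ over this class. So the overhead is at most
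\[
\Bigl(1+\frac{2Q}{\eta k}\Bigr)\frac{\Lambda+\eta f(0)}{\sigma}+\frac{2Q/\eta+1}{k}.
\]
Choose $\eta$ small and then $k$ large.
\end{proof}

\subsection{Explicit binary codes}

\begin{lemma}\label{lem:single}
For integers $1\le b\le T$, there is a polynomial-time binary online code of overhead $O(T/b)$ such that, whenever $x_s\ne y_s$, the encodings agree in fewer than $b$ positions of $[s,s+T)$.
\end{lemma}
\begin{proof}
For each power of two $P\le T$, put $a_P=(b/4)\sqrt{P/T}$. If $a_P<P$, include the following layer. Cut the message into blocks of length $P$. Pad each block with zeros and encode it by Lemma~\ref{lem:abnnr}, with $m=2P$ and $\eta=a_P/(2P)$. Send the result over $2P$ consecutive positions, starting at the last position of the block. At most two blocks use any one position, so the layer has overhead $O(P/a_P)$. The total overhead is $O(\sum_P\sqrt{PT}/b)=O(T/b)$.

Suppose $x_s\ne y_s$. In layer $P$, the encoding of the block containing $s$ occupies all of $s+[P-1,2P-1)$. So this interval contains at most $a_P$ agreements. If the layer was omitted, the same bound holds because $a_P\ge P$. These intervals cover $[s,s+T)$, and $\sum_Pa_P\le(b/4)/(1-2^{-1/2})<b$.
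\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:binary}]
Let $\mathcal G_j=\{i\in[0,N):2^j\le p_{i+1}<2^{j+1}\}$. For each nonempty $\mathcal G_j$, with least element $i$, take the code of Lemma~\ref{lem:single} with $T=2^{j+2}$ and $b=b_i$. Juxtapose these codes.

Let $p<D$. Then $p\in[p_{i'},p_{i'+1})$ for some $j$ and some $i'\in\mathcal G_j$. With $i=\min\mathcal G_j$, we have $p+b_i\le2^{j+2}$ and $p+b_i\le\phi(p)$. If $x_s\ne y_s$, the interval $[s,s+p+b_i)$ contains fewer than $b_i$ agreements, and hence more than $p$ disagreements. This proves \eqref{eq:suffices}.

The code for $\mathcal G_j$ has overhead $O(p_{i+1}/b_i)$. Let $h$ be least with $p_{h+1}>p_{i+1}/2$. Then $p_h\le p_{i+1}/2$, and all of $h,\dots,i$ lie in $\mathcal G_{j-1}\cup\mathcal G_j$. Hence
\[p_{i+1}/2\le b_h+\dots+b_i\le(|\mathcal G_{j-1}|+|\mathcal G_j|)\,b_i.\]
Summing over $j$ shows that the total overhead is $O(N)$.
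\end{proof}

\section{Optimal rates for immediacy functions}\label{sec:functions}

\subsection{Arbitrary immediacy functions}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Write $\mu=\min\{n,1/(1-\delta)\}$. For the upper bound, juxtapose the codes of Lemma~\ref{lem:tree} and Proposition~\ref{prop:binary}. The second is not needed when $N=0$.

For the lower bound, let $\ell=\min\{n,\ceil{1/(1-\delta)}-1\}$, so that $\ell\ge\mu/2$. On an interval of length at most $\ell$, relative distance $\delta$ forces disagreement at every position. Hence the $\ell$th code symbol determines the first $\ell$ message bits, and $R\ge\mu/2$.

Next, let $N_0$ be the number of steps in the definition of $N$ that use a window length $T\le n/2$. If $N_0>0$, Corollary~\ref{cor:two} applied to the profile restricted to $T\le n/2$ gives $R\ge N_0/4$. Every remaining step increases $p$ by at least $\max\{1,(1-\delta)n/2\}$, and $p_N<n$. So $N-N_0\le2\mu$. It follows that $N+\mu\le N_0+3\mu\le10R$.

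Finally, we compare $N$ with $N'$. Let $U_1,\dots,U_{N'}$ be as in the theorem, and put $U_0=0$. If $j<N'$ and $p_j\le U_j$, then $p_j<\delta U_{j+1}$. So another step is taken, and $p_{j+1}\le T_{p_j}\le U_{j+1}$. By induction $N\ge N'$, for every $\delta$. If $\delta\le1/2$ and $i+2<N$, then
\[\delta T_{p_{i+2}}>p_{i+2}\ge2b_i>T_{p_i}.\]
So the sequence $T_{p_0},T_{p_2},\dots$ shows that $N'\ge N/2$.
\end{proof}

When $\delta$ is below a suitable absolute constant, Lemma~\ref{lem:tree} may be replaced by the tree code of \cite{DO26} or \cite{Wang26}. The whole code in Theorem~\ref{thm:order} is then explicit.

\subsection{Leading constants}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Lower bounds in (a) and (c).}
Set $\im(0)=0$. Suppose that $\im(j+1)\le\beta\,\im(j)+c$ for all $j\ge0$, with real constants $\beta\ge1$ and $c>0$. Put $\gamma=1+\beta(1-\delta)/\delta$.

The value of $\im$ preceding $T_p$ is at most $p/\delta$. Hence $T_p\le\beta p/\delta+c$ and $\phi(p)\le\gamma p+c+1$. With $a=(c+1)/(\gamma-1)$, the latter reads $\phi(p)+a\le\gamma(p+a)$. Therefore
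\[\omega_t=\log_\gamma\frac{t+a+1}{t+a}\qquad(0\le t<D)\]
defines a packing. Since $D\ge\delta(n-c)/\beta$, its total is at least $\log_\gamma n-O(1)$. Also $\omega_pT_p=O(1)$ uniformly in $p$, so $\sum_p\omega_pT_p/n=O(1)$. Theorem~\ref{thm:packing} now gives
\[R\ge\log_\gamma n-O(1).\]
Taking $c=\beta$ proves the lower bound in (c). For $\im(j)=j$, take $\beta=c=1$, so that $\gamma=1/\delta$. In the general case of (a), a suitable $c$ exists for every $\beta>1$, and $\gamma\to1/\delta$ as $\beta\to1$.

\emph{Lower bound in (b).}
Write $U_j=\im(j)$ and $\eta_j=\sqrt{U_{j-1}/U_j}$ for $j\ge2$, so that $\eta_j\to0$. Let $M_j$ be the power of two with $\eta_jU_j\le M_j<2\eta_jU_j$. Then $M_{j+1}\ge U_j/\eta_{j+1}$.

Let $j_0$ be a large constant and let $j_0\le j\le J=J(n)$. We apply Lemma~\ref{lem:periodic} with $T=U_j$, $M=M_j$ and $K=M_{j+1}/M_j$. Here $K$ is an integer, and
\[
\frac Pa\ge\frac{U_j/M_j-2}{(1-\delta)U_j/M_j+1}\ge\frac{1-4\eta_j}{1-\delta+2\eta_j}\ge1,
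\qquad \frac PK\le\eta_{j+1}\le1.
\]
Thus the hypotheses of the lemma hold, and
\[\Psi(M_j)-\Psi(M_{j+1})\ge\frac1{1-\delta}-O(\eta_j+\eta_{j+1}+U_j/n).\]
Sum over $j$, using $0\le\Psi\le R$ and $\sum_{j\le J}U_j=O(n)$. This gives
\[R\ge\frac J{1-\delta}-O\Bigl(1+\sum_{j=2}^{J+1}\eta_j\Bigr).\]
The error is $o(J)$. For $U_j=2^{2^j}$ the error is $O(1)$, and $J=\lg\lg n+O(1)$.

\emph{Upper bounds.}
By Lemma~\ref{lem:tree}, the tree code property costs an additive constant. So it suffices to apply Proposition~\ref{prop:cover}, with $k\to\infty$, to suitable covers.

For (a) and (c), take $w_t=\log_{1/\delta}(1+1/t)$ for $t\ge1$, and $w_0=1+w_1$. Since $\phi(p)>p+(1-\delta)T_p>p/\delta$, this is a cover. Its total is $\log_{1/\delta}n+O(1)$.

For (b), spread weight $1/(1-\delta)$ uniformly over $[0,U_j)$ for each $j\le J$, and add these weights. The result is a cover, because $I_p\subseteq[0,T_p)$ and $|I_p|>(1-\delta)T_p$. Its total is $J/(1-\delta)$.

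\emph{Fixed input alphabets.}
We use Lemma~\ref{lem:blocks}. Window lengths below $A_0$ are handled by sending the last $A_0$ message symbols at every position, at constant cost.

In case (b), take $Q=1$ and $f=1/(1-\delta)$, and use one code for each remaining window length. In case (a), take $f(z)=1/(\max\{z,\delta\}\ln(1/\delta))$, for which $\Lambda=\log_{1/\delta}(eQ/\delta)$. Use one code for each $A=A_0Q^i$ with $0\le i<\ceil{\log_Qn}$. The total overhead is at most
\[(1+\epsilon)\,\frac{\ln(eQ/\delta)}{\ln Q}\,\log_{1/\delta}n+O(1).\]
Take $Q$ to be a large constant and rescale $\epsilon$.
\end{proof}

\subsection{Joint encoding for exponential immediacy}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Let $h$ be a large even integer, $\beta=h^2$ and $\delta=1/(\beta-1)$. Since $\beta^j<\delta\beta^{j+1}$, we have $N\ge N'=J(n)$.

We construct a linear code over a large finite field of characteristic two. Write each message symbol as a vector $x_j=(v_j,u_j)$, where $u_j$ has twice as many coordinates as $v_j$. We measure sizes relative to $x_j$, so $v_j$ and $u_j$ have sizes $1/3$ and $2/3$.

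To \emph{spread} a vector $z_j$ over a set $A$ of delays \emph{with distance $e$}, apply an interleaved Reed--Solomon code of length $|A|$ and dimension $|A|-e+1$, and send the piece indexed by $a\in A$ at position $j+a$. A nonzero vector has at least $e$ nonzero pieces. We take the dimension of $v_j$ to be divisible by all Reed--Solomon dimensions that occur.

Position $j$ carries $x_j$ itself. For each $T=\beta^i<n$ with $i$ odd, we add a layer that handles both window lengths $T$ and $\beta T$. Put $G=T/h$ and $E=2T/h^2$. Then $\delta T\le E\le G$ and $\delta\beta T\le T+G$. The layer is built from four streams.
\begin{enumerate}
\item Cut the message into blocks of length $G$. For each block, compute a Reed--Solomon syndrome of $E$ message symbols, which is nonzero if the block has between $1$ and $E$ nonzero symbols. Spread it over the positions of the next block with distance $E$. This stream has size $O(1/h)$ per position.
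\item Spread each $u_j$ over $[2T,(\beta-2)T)$ with distance $2T$. This stream has size $2/3+O(1/h)$.
\item Spread each $u_j$ over $[T-G,T)$ with distance $E$. This stream has size $2/3+O(1/h)$.
\item Spread each $v_j$ over $[2G,3T/2)$ with distance $T+G+1$, so with dimension $K=T/2-3G$. Call the $K+G$ delays in $[T/2+G,T-G)$ \emph{clean}. A nonzero $v_j$ has more than $G$ nonzero clean pieces. At each position, the clean pieces have total size $1/3+O(1/h)$, and the other $T$ pieces have total size $2/3+O(1/h)$.
\end{enumerate}
We send streams 1 and 2 and the clean part of stream 4. We also send the \emph{sum} of stream 3 and the rest of stream 4, padding the shorter with zeros. The layer has overhead $5/3+O(1/h)$.

By linearity, it suffices to count the nonzero positions in the encoding of a message with $x_s\ne0$. Shift indices so that $s=0$, and regard symbols before the start of the message as zero.

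\emph{The window $[0,T)$.}
Suppose it has fewer than $E$ nonzero positions. For $-T/2-G\le j\le G$, all clean pieces of $v_j$ lie in the window, so $v_j=0$. For $G\le j<T-2G$, both the block containing $j$ and the next block lie in the window. The block containing $j$ then has fewer than $E$ nonzero symbols and a zero syndrome, so $x_j=0$.

Thus $v_j=0$ for $-T/2-G\le j<T-2G$. This range includes every $j$ that contributes to stream 4 at a position in $[T-G,T)$. So stream 4 vanishes there, and stream 3 is sent unchanged. Since $v_0=0$, we have $u_0\ne0$. Stream 3 then gives $E$ nonzero positions in the window, a contradiction.

\emph{The window $[0,\beta T)$.}
If $u_j\ne0$ for some $|j|\le2T$, then stream 2 gives at least $2T$ nonzero positions in the window. Otherwise $v_0\ne0$, and stream 3 vanishes on $[0,2T)$. Stream 4 is sent unchanged there, and it gives more than $T+G$ nonzero positions.

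There are $\ceil{J(n)/2}$ layers. After juxtaposing the code of Lemma~\ref{lem:tree}, the total overhead is $(5/6+O(1/h))J(n)+O_h(1)$.
\end{proof}

\section{Rate upper bounds for weaker immediacy properties}\label{sec:weaker}

In this section, $X$ is again a uniform message and $Y$ is its encoding.

\subsection{Immediacy codes}

We recall the definition from \cite{CSS26}. Let $P_0,\dots,P_\ell$ be partitions of $[n]$. Suppose that each $B\in P_i$ with $i\ge1$ is split into nonempty sets $\lf(B)$ and $\rg(B)$, each a union of members of $P_{i-1}$, with $|\lf(B)|\ge\alpha|B|$. A code $C$ is an \emph{$(\alpha,\ell)$-immediacy code} if $C(x)_{\rg(B)}$ determines $x_{\lf(B)}$ for every such $B$.

\begin{theorem}\label{thm:laminar}
Let $0<\alpha<1$ and $\ell\ge1$. Every $(\alpha,\ell)$-immediacy code satisfies
\[R\ \ge\ \alpha(\ell-1)+\frac{\alpha}{1-\alpha}\ =\ \alpha\ell+\frac{\alpha^2}{1-\alpha}.\]
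For every rational $\alpha$ and every $\ell$, some online $(\alpha,\ell)$-immediacy code attains equality.
\end{theorem}
\begin{proof}
We follow the induction of \cite{CSS26} and change its last step. Let $Z_t=(X_t,Y_t)$. For $B\in P_i$ with $i\ge1$, both $Z_{\lf(B)}$ and $Z_{\rg(B)}$ determine $X_{\lf(B)}$. By \eqref{eq:common},
\[H(Z_B)\le H(Z_{\lf(B)})+H(Z_{\rg(B)})-\alpha k|B|.\]
Induction and subadditivity give $H(Z_U)\le k|U|(1+R-\alpha i)$ whenever $U$ is a union of members of $P_i$. Now take $B\in P_\ell$ and $U=\rg(B)$. Then $Z_U$ determines all of $X_B$, so
\[k|B|\le H(Z_U)\le k|U|\bigl(1+R-\alpha(\ell-1)\bigr).\]
The bound follows because $|B|/|U|\ge1/(1-\alpha)$.

For equality, write $\alpha=a/q$ and take $n=q^\ell$. Let $P_i$ consist of consecutive intervals of length $q^i$, and let $\lf(B)$ be the first $\alpha|B|$ positions of $B$. Let $R$ be the stated bound, and choose an integer $k$ such that $Rk$ is an integer. Give each position $Rk$ slots of one bit each.

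For $i=1,\dots,\ell$ in turn, and each $B\in P_i$, copy $x_{\lf(B)}$ into unused slots of $\rg(B)$. Before stage $i$, each $B'\in P_{i-1}$ has exactly $\alpha(i-1)k|B'|$ used slots. So $\rg(B)$ has at least $\frac{\alpha}{1-\alpha}k|\rg(B)|=k|\lf(B)|$ unused slots, as required.
\end{proof}

\subsection{The GHKRZW construction}

The tree code of \cite{GHKRW16} has overhead $1+\epsilon$ and distance $\delta=\Theta(\epsilon/\lg n)$. As shown in \cite{CSS26}, it satisfies the following condition, where $n$ and $m=O((\lg n)/\epsilon)$ are powers of two.

\paragraph*{The aligned condition}
Let $\lg m\le t<\lg n$, and suppose that $x_i\ne y_i$ with $i\le n-2^t$. Let $i_0$ be the largest multiple of $2^t$ less than $i$. Then $C(x)$ and $C(y)$ differ in at least $\delta2^{t+1}$ positions of $(i_0,i_0+2^{t+1}]$.

\begin{theorem}\label{thm:ghk}
Every injective online code that satisfies the aligned condition with $0<\delta\le1/2$ has
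\[R\ \ge\ 1+\delta\bigl(\lg(\delta n/m)-3\bigr).\]
\end{theorem}
\begin{proof}
Injectivity gives $H(Y)=nk$ and $R\ge1$. So we may assume that $\delta n/m>8$. Let $t_1=\ceil{\lg(m/\delta)}$ and $t_1\le t<\lg n$. Let $B$ be a dyadic interval of length $2^{t+1}$, with left half $B_1$ and right half $B_2$. Let $E$ consist of the last $\ceil{\delta2^{t+1}}-1$ positions of $B_1$, and put $A=B_1\setminus E$. Let $E'$ be $E$ without its last $m$ positions.

The aligned condition at scale $t$ shows that $Y_{A\cup B_2}$ determines $X_{E'}$. The condition at scale $\lg m$ shows that $Y_{B_1}$ determines $X_{E'}$. Since the code is online, $X_{E'}$ is independent of $Y_A$. By the chain rule and \eqref{eq:common},
\[
I(Y_{B_1}:Y_{B_2})\ge I(Y_E:Y_{B_2}\mid Y_A)\ge k|E'|\ge k(\delta2^{t+1}-2m).
\]
Now sum the identity $H(Y_{B_1})+H(Y_{B_2})=H(Y_B)+I(Y_{B_1}:Y_{B_2})$ over all such $B$ and $t$. The entropies of the dyadic intervals of length $2^{t_1}$ add up to at most $nkR$, so
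\[
nkR\ \ge\ nk+nk\sum_{t=t_1}^{\lg n-1}\Bigl(\delta-\frac m{2^t}\Bigr).
\]
The sum has at least $\lg(\delta n/m)-1$ terms, and $\sum_{t\ge t_1}m/2^t\le2\delta$.
\end{proof}

Suppose that $R=1+\epsilon$ is fixed and $m=O(\lg n)$. The aligned condition is preserved when $\delta$ decreases, so Theorem~\ref{thm:ghk} gives $\delta\le(1+o(1))\epsilon/\lg n$. The distance of the construction in \cite{GHKRW16} is therefore optimal for the aligned condition up to a constant factor, in its dependence on both $n$ and $\epsilon$.

\end{document}
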